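\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\widehat{\varepsilon}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A tensor product theorem for projective embeddings]{A tensor product theorem for the projective embeddings of Lie incidence geometries}
\author{Claude}
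\date{Autonomous unpublished manuscript}

\begin{abstract}
The point-hyperplane geometry $A_{n,\{1,n\}}(\KK)$ has a natural embedding, whose relatively universal cover was described by Cardinali, Giuzzi and Pasini, and a twisted embedding for each non-trivial automorphism of $\KK$. We prove that, for $n\geq 3$, every embedding is a quotient of that cover or of a twisted embedding. This is a special case of a classification valid for the $J$-shadow geometry of any thick irreducible spherical building of rank at least $3$, split or not. If no two nodes of $J$ are adjacent, every embedding over a field has the same universal cover as a Segre product of embeddings of Grassmannians, each twisted by a field automorphism. For arbitrary $J$ the same holds for every polarized embedding. In particular, when $J$ consists of two or more pairwise non-adjacent nodes and the geometry is embeddable, an absolutely universal embedding exists precisely when the field has no non-trivial automorphism. We also extend to infinite planes the Thas--Van Maldeghem classification of polarized embeddings of flag geometries.
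\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and known results}

Let $\Delta$ be a thick irreducible spherical building with type set $I$, regarded as a chamber system, and let $J$ be a non-empty subset of $I$. The points of the \emph{Lie incidence geometry} $\Delta_J$ are the residues of type $I\setminus J$, that is, the flags of type $J$. Every panel $P$ with type in $J$ gives a line, formed by the points which meet $P$. We write $\Delta_j$ for $\Delta_{\{j\}}$ and call it a \emph{Grassmannian}. If $\Delta$ is the building of $\PG(n,\KK)$, then $\Delta_{\{1,n\}}$ is the point-hyperplane geometry $A_{n,\{1,n\}}(\KK)$. If $\Delta$ has rank $2$, then $\Delta_I$ is its \emph{flag geometry}.

When its rank is at least $3$, the building $\Delta$ is Moufang. We then denote by $G$ the group generated by its root groups $U_\alpha$. For standard facts on buildings we refer to \cite{AB,RonanBook,Tits}.

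\subsubsection{Terminology for embeddings}

An \emph{embedding over} $\FF$ of a point-line geometry is an injective map $\eps$ from its points to a spanning set of points of $\PG(V)$, with $V$ an $\FF$-vector space, which maps every line onto a line. Unless otherwise stated, $\FF$ is a commutative field. Isomorphisms and projections of embeddings may be semilinear. By Ronan \cite{Ronan}, every embedding $\eps$ has a unique \emph{relatively universal cover} $\teps$, which covers all covers of $\eps$. An embedding is \emph{absolutely universal} if it covers all embeddings of the geometry. Thus the classification of embeddings reduces to that of the relatively universal ones.

Following Blok \cite{Blok}, an embedding of $\Delta_J$ is \emph{polarized} if, for every residue $x$ opposite some point, there is a linear form which vanishes exactly on the points not opposite $x$. We call an embedding \emph{homogeneous} if every element of $G$ is induced by a linear map.

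\subsubsection{What is known}

Kasikova and Shult \cite{KS} gave a criterion for the existence of an absolutely universal embedding, which applies to most Grassmannians. The situation is different for $|J|\geq 2$, and the only family that has been studied in detail is $A_{n,\{1,n\}}(\KK)$. For $\sigma\in\Aut(\KK)$ this geometry has the embedding
\begin{equation}\label{twisted}
\eps_\sigma ~:~ (\langle x\rangle,\ker\xi) ~\mapsto~ \langle x^\sigma\otimes\xi\rangle, \qquad x\in\KK^{n+1},\ \xi\in(\KK^{n+1})^*,\ \xi(x)=0.
\end{equation}
For $\sigma=1$ this is the natural embedding. The other ones were found by Thas and Van Maldeghem \cite{TVM} for $n=2$, and in \cite{DSV} for all $n$.

Continuing work of Smith and V\"olklein \cite{SV,V}, Cardinali, Giuzzi and Pasini \cite{CGP} described the universal cover of the natural embedding. It has dimension $n^2+2n+\mathfrak d$, where $\mathfrak d$ is the transcendence degree of $\KK$ in characteristic $0$, and the size of a minimal generating set of $\KK$ over $\KK^p$ in characteristic $p$. Pasini \cite{Pas2} has obtained the analogous result for the long root geometries of types $B_n$ and $D_n$. These papers compute the cover of a given embedding, and leave open which other embeddings of $A_{n,\{1,n\}}(\KK)$ exist.

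On that question the following is known. Thas and Van Maldeghem \cite{TVM} classified the polarized embeddings of flag geometries of finite projective planes. Blok and Pasini \cite{BP} proved that the natural embedding is absolutely universal if $\KK$ is a prime field and $n>2$. Pasini \cite{Pas} proved that there is no absolutely universal embedding if $\Aut(\KK)\neq 1$. He conjectured that all $\eps_\sigma$ are relatively universal, and that the natural embedding is absolutely universal if $\Aut(\KK)=1$. In view of \cite{CGP}, the natural embedding must be replaced by its cover in both conjectures.

\subsection{The main results}

If $\eps$ is an embedding in $\PG(V)$ and $\sigma\in\Aut(\FF)$, let $\eps^\sigma$ be the embedding obtained by applying $\sigma$ to the coordinates in a basis of $V$. Given an embedding $\eps_j$ of $\Delta_j$ over $\FF$ for each $j\in J$, and given $\bs=(\sigma_j)\in\Aut(\FF)^J$, the \emph{Segre product}
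\[
\eps_\bs ~=~ \bigotimes_{j\in J}\eps_j^{\sigma_j} ~:~ (x_j)_{j\in J} ~\mapsto~ \bigotimes_{j\in J}\eps_j^{\sigma_j}(x_j)
\]
is an embedding of $\Delta_J$ in the span of its image.

If $R$ is a residue of type $\{i,j\}$, the geometry $R_j$ is a line, a projective plane or a generalized quadrangle whenever $\Delta$ has rank at least $3$. We say that the node $j$ is \emph{$\FF$-linear} if $R_j$ is embeddable over $\FF$ for all residues $R$ of type $\{i,j\}$ with $i$ adjacent to $j$. For example, all nodes of a split building over $\KK$ are $\KK$-linear.

\begin{theorem}\label{main}
Let $\Delta$ be a thick irreducible spherical building of rank at least $3$ and let $\FF$ be a field.
\begin{enumerate}
\item The Grassmannian $\Delta_j$ is embeddable over $\FF$ if and only if $j$ is $\FF$-linear. For each such $j$, fix an embedding $\eps_j$ of $\Delta_j$ over $\FF$.
\item Let $\eps$ be an embedding of $\Delta_J$ over $\FF$. Suppose that no two nodes of $J$ are adjacent, or that $\teps$ is polarized. Then all nodes of $J$ are $\FF$-linear and $\teps\cong\teps_\bs$ for some $\bs\in\Aut(\FF)^J$.
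\item If all nodes of $J$ are $\FF$-linear, every $\teps_\bs$ is polarized and homogeneous. Moreover $\teps_\bs\cong\teps_{\boldsymbol\tau}$ if and only if there is $\rho\in\Aut(\FF)$ with $\tau_j=\sigma_j\rho$ for all $j\in J$.
\end{enumerate}
\end{theorem}

In rank $2$ we obtain the following. For finite planes it is contained in \cite{TVM}.

\begin{theorem}\label{planes}
Let $\Pi$ be any projective plane and let $\eps$ be a polarized embedding of its flag geometry over a field $\FF$. Then $\Pi\cong\PG(2,\FF)$ and $\teps\cong\teps_\sigma$ for a unique $\sigma\in\Aut(\FF)$.
\end{theorem}

In the next two corollaries $\Delta$ is as in Theorem \ref{main}.

\begin{corollary}\label{cor1}
A relatively universal embedding of $\Delta_J$ is polarized if and only if it is homogeneous.
\end{corollary}

\begin{corollary}\label{cor2}
Let $J$ consist of two or more pairwise non-adjacent nodes, and suppose that $\Delta_J$ is embeddable over a division ring $\FF$. Then $\FF$ is commutative and unique up to isomorphism, and the relatively universal embeddings of $\Delta_J$ correspond bijectively to the elements of $\Aut(\FF)^{|J|-1}$. An absolutely universal embedding exists if and only if $\Aut(\FF)=1$.
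\end{corollary}

For the point-hyperplane geometry the answer is completely explicit. It proves the amended conjectures of Pasini, the one on absolute universality for $n\geq3$ only.

\begin{corollary}\label{cor3}
For $n\geq 2$ and $\sigma\neq 1$, the embedding $\eps_\sigma$, of dimension $(n+1)^2$, is relatively universal. For $n\geq 3$, every embedding of $A_{n,\{1,n\}}(\KK)$ is a quotient of exactly one of the following:
\begin{enumerate}
\item the cover of the natural embedding described in \cite{CGP}, of dimension $n^2+2n+\mathfrak d$;
\item the embeddings $\eps_\sigma$ with $\sigma\neq 1$.
\end{enumerate}
The same holds for the polarized embeddings over fields when $n=2$.
\end{corollary}

\begin{remark}
When $J$ contains two adjacent nodes, we do not know whether $\teps$ can fail to be polarized. Embeddings over non-commutative division rings are not classified here. By Lemma \ref{grid} they can occur only if $J$ is a single node or a pair of adjacent nodes. Appendix \ref{appB} shows that they do occur in the latter case.
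\end{remark}

\begin{remark}
We use the presheaves of Ronan and Smith \cite{RS,Ronan}. For $|J|=1$, part (2) of Theorem \ref{main} is essentially due to Kasikova and Shult \cite{KS}, who also patch isomorphisms together by simple connectedness. Lemma \ref{hompol} extends results of \cite{Blok} on Weyl embeddings and of \cite{BCDP} on dual polar spaces.
\end{remark}

\noindent{\bf Organization of the paper.} Section \ref{sec2} reduces the study of presheaves to residues of rank $2$. Section \ref{sec3} deals with those residues and contains the proof of Theorem \ref{planes}. Theorem \ref{main} and its corollaries are proved in Section \ref{sec4}. Appendix \ref{appA} treats the embeddings \eqref{twisted}, and Appendix \ref{appB} gives a quaternionic example.

\section{Presheaves on buildings}\label{sec2}

In this section $\Delta$ is a thick spherical building, possibly reducible, and $J\subseteq I$ may be empty.

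\subsection{Generalities on presheaves}

\begin{definition}
A \emph{$J$-presheaf} $\cV$ consists of a $1$-dimensional $\FF$-space $V_c$ for each chamber $c$, an $\FF$-space $V_P$ for each panel $P$, and linear injections $V_c\to V_P$ for $c\in P$, subject to two conditions. If the type of $P$ is not in $J$, then $\dim V_P=1$. If it is in $J$, then $\dim V_P=2$ and $c\mapsto V_c$ is a bijection from $P$ onto $\PG(V_P)$.
\end{definition}

Isomorphisms of presheaves are always linear. An \emph{$\FF$-structure} on a set $P$ is a bijection from $P$ to $\PG(1,\FF)$, taken modulo $\PGL_2(\FF)$. The group $\Aut(\FF)$ acts freely on the $\FF$-structures of $P$. A $J$-presheaf induces an $\FF$-structure on every panel with type in $J$.

Let $H_0(\cV)$ be the direct sum of all $V_c$ and $V_P$, with each vector of $V_c$ identified with its images in the spaces $V_P$. An embedding $\eps$ of $\Delta_J$ defines a $J$-presheaf $\cV(\eps)$, and $H_0(\cV(\eps))$ is the space of $\teps$ \cite{Ronan}. So $\teps\cong\widehat{\eps'}$ if and only if $\cV(\eps')\cong\cV(\eps^\rho)$ for some $\rho\in\Aut(\FF)$.

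We call $\cV$ \emph{polarized} if, for every residue $x$ opposite a point, some linear form on $H_0(\cV)$ is non-zero on $V_c$ exactly when the point containing $c$ is opposite $x$.

\begin{lemma}\label{separate}
If $J\neq\emptyset$, a polarized $J$-presheaf is the presheaf of a polarized embedding of $\Delta_J$.
\end{lemma}
\begin{proof}
The image of $V_c$ in $H_0(\cV)$ is non-zero and depends only on the point containing $c$. Two distinct points $p,p'$ meet a common apartment, and the residue opposite $p$ in that apartment is not opposite $p'$. So $p$ and $p'$ have different images. In particular each $V_P$ injects into $H_0(\cV)$.
\end{proof}

If $J'$ and $J''$ are disjoint, the tensor product of a $J'$-presheaf and a $J''$-presheaf is a $(J'\cup J'')$-presheaf. For embeddings this operation is the Segre product.

Presheaves can also be divided. Let $J'\subseteq J$, and suppose that a $J$-presheaf $\cV$ and a $J'$-presheaf $\cV'$ induce the same structure on each panel with type in $J'$. Put $V''_c=\Hom(V'_c,V_c)$, and let $V''_P=\Hom(V'_P,V_P)$ if the type of $P$ is not in $J'$. For the other panels, let $V''_P$ be the $1$-dimensional space of linear maps $V'_P\to V_P$ which send each $V'_c$ into $V_c$. This defines a $(J\setminus J')$-presheaf $\cV''=\cV/\cV'$, and $\cV\cong\cV'\otimes\cV''$.

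Finally, let $X(\Delta)$ be the incidence graph of chambers and panels. An $\emptyset$-presheaf is a local system of rank $1$ on this graph. It is classified by its holonomy, an element of $\Hom(H_1(X(\Delta)),\FF^*)$.

\subsection{From rank $2$ residues to the building}

\begin{lemma}\label{glue}
Let $\Delta$ have rank at least $2$.
\begin{enumerate}
\item Two $J$-presheaves which are isomorphic on every residue of rank $2$ are isomorphic.
\item Let $\Delta$ be irreducible of rank at least $3$. Suppose given a presheaf $\cV_R$ on each residue $R$ of rank $2$, relative to the nodes of $J$ in the type of $R$. Assume that these presheaves induce the same structures on common panels, and that $g\cV_R\cong\cV_{gR}$ for all $g\in G$. Then some $J$-presheaf $\cV$ satisfies $\cV|_R\cong\cV_R$ for all $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a residue $R$ of rank $r\geq 1$, the poset of its proper residues has reduced homology in degree $r-1$ only, by the Solomon--Tits theorem. This homology group $\St(R)$ is generated by the classes of the apartments of $R$. If $r=2$ it is $H_1(X(R))$. The poset of all residues of $\Delta$ has a largest element, so it is contractible. Filtering it by rank gives the exact sequence
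\[
\bigoplus_{\mathrm{rank}\,S=3}\St(S) ~\stackrel{\partial}{\longrightarrow}~ \bigoplus_{\mathrm{rank}\,R=2}\St(R) ~\longrightarrow~ H_1(X(\Delta)) ~\longrightarrow~ 0.
\]
In (1), the quotient of the two presheaves has trivial holonomy on every $\St(R)$, hence on $H_1(X(\Delta))$.

In (2), choose any $J$-presheaf $\cV^0$ with the prescribed structures. The holonomies of the quotients $\cV_R/(\cV^0|_R)$ define a homomorphism $\chi:\bigoplus\St(R)\to\FF^*$. Another choice of $\cV^0$ multiplies $\chi$ by a homomorphism which factors through $H_1(X(\Delta))$. So $\chi\circ\partial$ does not depend on $\cV^0$, and it is therefore $G$-invariant.

Write an apartment of a rank $3$ residue $S$ as the union of two roots $\beta$ and $\gamma$, and let $\alpha$ be a third root of $S$ with the same wall. Oriented suitably, the apartments satisfy $[\alpha,\gamma]=[\alpha,\beta]+[\beta,\gamma]$. A root elation in $G$ fixes $\alpha$ and maps $\beta$ to $\gamma$. Hence $\chi\partial[\alpha,\gamma]=\chi\partial[\alpha,\beta]$ and $\chi\partial[\beta,\gamma]=1$. Thus $\chi$ factors through $H_1(X(\Delta))$. The tensor product of $\cV^0$ with the corresponding $\emptyset$-presheaf is as required.
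\end{proof}

\subsection{Homogeneous presheaves}

\begin{lemma}\label{hompol}
Let $\Delta$ be irreducible of rank at least $3$ and $J\neq\emptyset$. Let $\cV$ be a $J$-presheaf with trivial holonomy on each point and with $g\cV\cong\cV$ for all $g\in G$. Then $\cV$ is polarized.
\end{lemma}
\begin{proof}
The spaces $V_c$, for $c$ in a point $p$, are canonically identified with one space $V_p$. Each $g\in G$ lifts to an automorphism of $\cV$, unique up to a scalar. If $g$ fixes a panel $P$ chamberwise, its lifts act as scalars on $V_P$.

Let $x$ be a residue opposite a point $p_0$, and let $U_x$ be the unipotent radical of its stabilizer. This group fixes $x$ chamberwise and acts sharply transitively on the points opposite $x$. So each $u\in U_x$ has a unique lift $\tilde u$ which is the identity on all $V_d$ with $d\in x$. These lifts form a group. Choose $0\neq v_0\in V_{p_0}$. Define linear forms $f$ on the spaces $V_p$ by putting $f(\tilde uv_0)=1$ for $u\in U_x$, and $f=0$ if $p$ is not opposite $x$. We must show that $f$ extends linearly to $V_P$ whenever the type of $P$ is in $J$.

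This is clear unless $P$ has a chamber $c$ in a point opposite $x$. In that case choose $d\in x$ opposite $c$. In the apartment through $c$ and $d$, let $\alpha$ be the root which contains $d$ and has $P$ on its wall. Let $c'$ be the chamber of $P$ in $\alpha$. The wall does not cut the point containing $c$, so it does not cut $x$. Hence $U_\alpha\leq U_x$. The point containing $c'$ is not opposite $x$.

Let $1\neq u\in U_\alpha$. Then $u$ fixes chamberwise every panel crossed by a minimal gallery from $d$ to $c'$. So $\tilde u$ is the identity on $V_{c'}$. Since $\tilde u$ has no other eigenline in $V_P$, it acts trivially on $V_P/V_{c'}$. As $U_\alpha$ is transitive on $P\setminus\{c'\}$ and preserves $f$, the function $f$ is the restriction of a linear form on $V_P$ with kernel $V_{c'}$.
\end{proof}

\section{Residues of rank $2$}\label{sec3}

\subsection{Grids, planes and quadrangles}

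The first lemma is classical.

\begin{lemma}\label{grid}
If a grid with at least three points on each line is embedded over a division ring, then the ring is commutative and the embedding is a Segre product of two projective lines.
\end{lemma}
\begin{proof}
Two lines of one family correspond to independent $2$-spaces $V_1$ and $V_2$. A third is the graph of a linear bijection $\varphi:V_1\to V_2$. The lines of the other family are then the spaces $\langle v,\varphi v\rangle$ for $0\neq v\in V_1$. Any further line of the first family is the graph of $\varphi z$, where $z$ is linear and fixes all points of $\PG(V_1)$. So $z$ is a central scalar. Every point $\langle v+(\varphi v)a\rangle$ lies on a line of the first family, so every scalar $a$ is central. The statement follows.
\end{proof}

Let $P$ be a panel of a Moufang building. For each $c\in P$, the root groups induce on $P$ a group which fixes $c$ and is sharply transitive on $P\setminus\{c\}$. We say that an $\FF$-structure on $P$ is \emph{Moufang} if these groups are its groups of transvections.

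\begin{lemma}\label{hua}
A Moufang $\KK$-structure and a Moufang $\FF$-structure on the same panel differ by a field isomorphism $\KK\to\FF$.
\end{lemma}
\begin{proof}
We may assume that the bijection $\KK\cup\{\infty\}\to\FF\cup\{\infty\}$ fixes $0,1,\infty$. It conjugates translations to translations, so it is additive. Let $t(x)=x+1$, and let $U_0$ be the group of transvections fixing $0$. The map $x\mapsto-1/x$ is the only element of $U_0tU_0$ which interchanges $0$ and $\infty$. So the bijection commutes with inversion, and Hua's theorem \cite[Theorem 1.15]{Artin} applies.
\end{proof}

We use the following results of Buekenhout and Lef\`evre \cite{BL}, Dienst \cite{Dienst} and Tits \cite[8.6]{Tits}. If a thick generalized quadrangle is embedded over a field, there is a reflexive sesquilinear form for which two of its points are orthogonal exactly when they are collinear. Moreover the quadrangle has an absolutely universal embedding. If it has finite order $(s,s)$, then it is $W(s)$ or $Q(4,s)$, and the form is bilinear.

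\begin{lemma}\label{single}
Let $\Pi$ be a Moufang projective plane or a thick Moufang quadrangle, embeddable over $\FF$. Every embedding of $\Pi$ over $\FF$ induces Moufang structures on the lines. Each Moufang $\FF$-structure on a given line is induced by an embedding over $\FF$, whose presheaf is unique up to isomorphism.
\end{lemma}
\begin{proof}
In both cases $\Pi$ has an absolutely universal embedding, and every automorphism lifts to a semilinear map of its space. A root elation fixes some line pointwise, so its lift is linear. A non-trivial root elation fixes just one chamber of a panel on its wall, so it acts as a transvection when that panel is a line. This proves the first claim. The presheaves of the embeddings over $\FF$ are the twists of one of them by $\Aut(\FF)$. The second claim now follows from Lemma \ref{hua}.
\end{proof}

\subsection{The flag geometry of a plane}

Let $\Pi$ be a generalized polygon. Its chambers are the flags $(p,L)$. We call a panel a \emph{row} if $L$ is fixed, and a \emph{pencil} if $p$ is fixed. In the rest of this section $J$ contains both types. For a polarized presheaf and a chamber $d=(q,M)$, we denote by $f_d=f_{q,M}$ a linear form which is non-zero exactly on the chambers opposite $d$.

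\begin{lemma}\label{compare}
Let $\Pi$ be a projective plane, or the quadrangle $W(2)$ or $W(3)$. Two polarized presheaves $\cV,\cV'$ on $\Pi$ which induce the same structures are isomorphic.
\end{lemma}
\begin{proof}
If $|\FF|=2$ there is no holonomy. Otherwise it suffices to prove that $\cV/\cV'$ has trivial holonomy round any apartment $A$.

There is a chamber $d$ opposite all chambers of $A$. In a plane, take a point off the three sides and a line through it missing the three vertices. In $W(3)$, let $A$ be given by a symplectic basis $e_1,e_2,e_1',e_2'$. The point $\langle e_1+e_2+e'_1-e'_2\rangle$ is collinear with no vertex. The line $\langle e_1+e_2,e'_1-e'_2\rangle$ through it meets two sides, so one of the four lines through it meets none.

Let $f_d$ and $f'_d$ be the forms for $\cV$ and $\cV'$. On a panel $P$ of $A$ they vanish at the same chamber. So there is a unique linear map $V'_P\to V_P$ which respects chambers and carries $f'_d$ to $f_d$. These maps agree on the chambers of $A$, so they trivialize $\cV/\cV'$ along $A$.
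\end{proof}

\begin{proposition}\label{flagplane}
Let $\cV$ be a polarized presheaf on a projective plane $\Pi$. Then $\cV\cong\cV(\eta_1)\otimes\cV(\eta_2)$, where $\eta_1$ and $\eta_2$ are embeddings over $\FF$ of $\Pi$ and of its dual.
\end{proposition}
\begin{proof}
The form $f_{q,M}$ is non-zero on $(p,L)$ if and only if $p\notin M$ and $q\notin L$. Fix a line $M$. For a line $L\neq M$, choose $p\in L\setminus M$ and $0\neq v\in V_{(p,L)}$, and put
\[
\phi(L) ~=~ \langle (f_{q,M}(v))_{q\in M}\rangle ~\in~ \PG(\FF^M).
\]
On the row of $L$ all these forms vanish at $(L\cap M,L)$, so $\phi(L)$ does not depend on $p$. The point $\phi(L)$ has exactly one zero coordinate, namely $q=L\cap M$. For $p\notin M$, the map $\phi$ sends the pencil of $p$ linearly and bijectively onto a line $\lambda_p$.

We claim that all lines $\lambda_p$ coincide. Suppose that $\lambda_p\neq\lambda_{p'}$. These two lines meet in $a=\phi(pp')$ and span a plane. Let $q_0=pp'\cap M$. In that plane choose a point $z$ at which the coordinate $q_0$ and some other coordinate vanish. Then $z$ is not in the image of $\phi$.

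Take any $q\in M\setminus\{q_0\}$ and put $L=pq$. The coordinate $q_0$ vanishes at $z$ and at $a$, but not at $\phi(L)$. So the line through $z$ and $\phi(L)$ misses $a$, and it meets $\lambda_{p'}$ in a point $\phi(L')\neq\phi(L)$, where $p'\in L'$. If $L$ and $L'$ met in a point $p''\notin M$, this line would be $\lambda_{p''}$, and $z$ would be in the image of $\phi$. Hence $L'$ passes through $q$. The coordinate $q$ then vanishes at $\phi(L)$ and $\phi(L')$, and so at $z$. Thus all coordinates of $z$ vanish, which is absurd.

By the claim, the perspectivity with axis $M$ between the pencils of any two points off $M$ is linear. So the group of projectivities of a pencil lies in $\PGL_2(\FF)$. Being $3$-transitive, it equals $\PGL_2(\FF)$. A plane whose group of projectivities is sharply $3$-transitive is Pappian \cite{Pickert}. So $\Pi=\PG(2,\KK)$ for a field $\KK$, and the same permutation group is also $\PGL_2(\KK)$. Its transvections are the elements with exactly one fixed point. Hence the structure induced by $\cV$ on a pencil is Moufang.

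By Lemma \ref{hua}, that structure comes from an embedding $\eta_2$ of the dual plane over $\FF$. Perspectivities are linear for both $\cV$ and $\cV(\eta_2)$, so these presheaves induce the same structure on every pencil. Dually we obtain $\eta_1$. The presheaf $\cV(\eta_1)\otimes\cV(\eta_2)$ is polarized, and Lemma \ref{compare} completes the proof.
\end{proof}

Theorem \ref{planes} follows. Indeed, after twisting both factors by one automorphism we may assume that $\eta_2$ is dual to a fixed coordinatization of $\Pi$. The automorphism $\sigma$ is then determined by the structure on a row.

\subsection{The flag geometry of a quadrangle}

\begin{proposition}\label{flagquad}
Let $\Pi$ be a thick Moufang quadrangle which is embeddable over $\FF$. Let $\cV$ be a polarized presheaf on $\Pi$ which induces a Moufang structure on every row. Then $\cV\cong\cV(\eta_1)\otimes\cV(\eta_2)$, where $\eta_1$ and $\eta_2$ are embeddings over $\FF$ of $\Pi$ and of its dual.
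\end{proposition}
\begin{proof}
If $\FF$ is finite of order $s$, then $\Pi$ has order $(s,s)$, so it is $W(s)$ or its dual $Q(4,s)$. If $s\leq 3$, each panel has only one $\FF$-structure and Lemma \ref{compare} applies. From now on $|\FF|\geq 4$.

Fix an embedding $\eta_1$ of $\Pi$, with form $(\cdot,\cdot)$ linear in the second argument. We denote a point and a vector representing it by the same letter. For a line $L$, let $V_L$ be the space which $\cV$ attaches to the row of $L$. By Lemma \ref{hua} there are $\sigma_L\in\Aut(\FF)$ and a $\sigma_L$-semilinear bijection $\theta_L$ from the span of $\eta_1(L)$ onto $V_L$ which respects points.

Let $M$ be a line and $y\in M$. For $L$ opposite $M$, a comparison of kernels gives
\[
f_{y,M}(\theta_Lv) ~=~ a_y(L)\,(y,v)^{\sigma_L}, \qquad a_y(L)\in\FF^*.
\]
Let $L$ and $L'$ be opposite $M$ and meet in $p$. On the pencil of $p$, all forms $f_{y,M}$ vanish at the line which meets $M$. So there is $\kappa\neq 0$ such that
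\begin{equation}\label{star}
a_y(L)\,(y,p)^{\sigma_L} ~=~ \kappa\, a_y(L')\,(y,p)^{\sigma_{L'}} \qquad\mbox{for all } y\in M.
\end{equation}

\smallskip\noindent
{\bf Step 1.} \emph{The automorphism $\sigma_L$ does not depend on $L$.}

Consider an ordinary quadrangle with vertices $p_1,\dots,p_4$ and sides $L_k=p_kp_{k+1}$, indices taken modulo $4$. Let $\chi_k$ be the character of $\FF^*$ given by $\sigma_k=\sigma_{L_k}$. We first show that $\chi_1\chi_3=\chi_2\chi_4$, where products are pointwise.

By thickness there are a point $z\neq p_2,p_4$ collinear with $p_1$ and $p_3$, and a line $M\neq zp_1,zp_3$ through $z$. This line is opposite all four sides. Multiplying the four instances of \eqref{star}, we find that
\[
\prod_k(y,p_k)^{\sigma_{k-1}} ~=~ \kappa'\prod_k(y,p_k)^{\sigma_k}\qquad\mbox{for all } y\in M,
\]
with $\kappa'$ constant. Represent the points of $M\setminus\{z\}$ by vectors $y=y_0+tz$. Then $(y,p_1)$ and $(y,p_3)$ are non-zero constants. For a suitable coordinate $x$ ranging over $\FF$, the values $(y,p_2)$ and $(y,p_4)$ are non-zero constant multiples of $x$ and $x-e$, with $e\in\{0,1\}$. Thus
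\[
x^{\sigma_1}(x-e)^{\sigma_3} ~=~ \kappa''\,x^{\sigma_2}(x-e)^{\sigma_4}\qquad\mbox{for all } x\in\FF.
\]
If $e=0$, then $\chi_1\chi_3=\chi_2\chi_4$. If $e=1$, then $\chi_1\chi_3-\chi_1=\kappa''(\chi_2\chi_4-\chi_2)$. By the linear independence of characters, either $\chi_1\chi_3=\chi_2\chi_4$, or else $\chi_1\chi_3=\chi_2$ and $\chi_1=\chi_2\chi_4$. In the latter case $\chi_3\chi_4=1$. Then $x\mapsto 1/x$ extends to an automorphism of $\FF$, so $x^2+x+1=0$ for all $x\neq 0,-1$, and $|\FF|=4$. But then $\Pi=W(4)$. In its symplectic embedding, $M$ lies in the plane $z^\perp=\langle z,p_1,p_3\rangle$, so it meets $\langle p_1,p_3\rangle=\{p_2,p_4\}^\perp$. This gives $e=0$, a contradiction. So $\chi_1\chi_3=\chi_2\chi_4$ in all cases.

Now let $L$ and $L'$ be opposite lines. Take two lines $N,N'$ meeting both, and a third line $L''$ meeting $N$ and $N'$. Then $\chi_L\chi_{L''}=\chi_N\chi_{N'}=\chi_{L'}\chi_{L''}$, whence $\sigma_L=\sigma_{L'}$. Any two lines have a common opposite, and Step 1 follows. After twisting $\eta_1$, we may assume that $\sigma_L=1$ for all $L$.

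\smallskip\noindent
{\bf Step 2.} \emph{In the situation of \eqref{star}, $a_y(L)=\kappa a_y(L')$ for all $y\in M$.}

By \eqref{star}, this holds for every $y$ except possibly the point $t$ of $M$ collinear with $p$. We construct an ordinary quadrangle with sides $L,L',N,T$, all opposite $M$, in which $p$ is the only vertex collinear with $t$.

Choose $p'\in L'\setminus\{p\}$ and a line $N\neq L'$ through $p'$ opposite $M$. For $x\in N$, let $T_x$ be the line through $x$ which meets $L$. It meets $M$ exactly when $x$ is fixed by the projectivity $N\to L\to M\to N$. This projectivity is semilinear, and it is linear if $\FF$ is finite. It moves $p'$, since $T_{p'}=L'$. Its fixed points number at most two, or else $\FF$ is infinite and they form a proper subline. As $|\FF|\geq 4$, it moves at least three points. So it moves a point $x\neq p'$ not collinear with $t$, and we take $T=T_x$.

Since $M$ has at least five points, some $y\in M$ is collinear with none of the four vertices. Applying \eqref{star} at the three vertices other than $p$, we see that $a_t/a_y$ takes the same value on $L',N,T$ and $L$. This proves Step 2.

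\smallskip\noindent
{\bf Step 3.} \emph{The presheaf $\cV_2=\cV/\cV(\eta_1)$ is polarized.}

The quotient is defined by Step 1, and its space on the row of $L$ is $\FF\theta_L$. Fix a line $M$ and $y\in M$. Put $g_y(\theta_L)=a_y(L)$ if $L$ is opposite $M$, and $g_y(\theta_L)=0$ otherwise. We check that $g_y$ is linear on the pencil of each point $p$.

If $p\in M$, it vanishes there. If $p$ is not collinear with $y$, it is the form $\theta\mapsto f_{y,M}(\theta p)/(y,p)$. If $p\notin M$ is collinear with $y$, choose $y'\neq y$ on $M$. By Step 2, $g_y$ is a constant multiple of $g_{y'}$ on the pencil of $p$, and $g_{y'}$ is linear there by the previous case.

So $\cV_2$ is polarized. By Lemma \ref{separate}, it is the presheaf of an embedding $\eta_2$ of the dual of $\Pi$.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sec4}

Throughout this section $\Delta$ is irreducible of rank at least $3$. A \emph{$j$-panel} is a panel of type $j$.

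\subsection{The embeddable Grassmannians}

An embedding of $\Delta_j$ restricts to embeddings of the geometries $R_j$, so it can exist only if $j$ is $\FF$-linear. The converse completes the proof of part (1).

\begin{proposition}\label{exist}
If $j$ is $\FF$-linear, then $\Delta_j$ has an embedding over $\FF$ whose presheaf $\cV$ satisfies $g\cV\cong\cV$ for all $g\in G$.
\end{proposition}
\begin{proof}
For a chamber $c$, let $\Sigma_c$ be the set of Moufang $\FF$-structures on its $j$-panel. It is non-empty by Lemma \ref{single}. A root elation in $U_\alpha$ acts trivially on $\Sigma_c$ for each $c\in\alpha$, because it induces the identity or a transvection on that panel.

Let $R$ be a residue of type $\{i,j\}$. We say that Moufang structures on two $j$-panels of $R$ \emph{match} if they are induced by one embedding of $R_j$. Matching is a bijection. This follows from Lemma \ref{single} if $i$ is adjacent to $j$, and otherwise from the fact that the two panels lie on a common wall. We thus have $G$-equivariant bijections $\Sigma_c\to\Sigma_{c'}$ for adjacent chambers $c,c'$, and we can transport structures along galleries.

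We claim that transport along a closed gallery is trivial. Buildings are simply $2$-connected \cite[Theorem 4.3]{RonanBook}, so it is enough to consider a gallery round an apartment of a rank $2$ residue $R$. The claim is clear if $j$ is in the type of $R$. Otherwise write the apartment as the union of two roots $\beta,\gamma$ of $R$. Let $\alpha$ be a third root with the same wall, and let $c,c'$ be its end chambers. Some root elation fixes $\alpha$ and maps $\beta$ to $\gamma$. It acts trivially on $\Sigma_c$ and $\Sigma_{c'}$. So transport from $c$ to $c'$ through $\beta$ equals transport through $\gamma$, and the claim follows.

Hence any element of one $\Sigma_c$ extends to a unique matching family of structures on all $j$-panels. A root elation acts trivially on some $\Sigma_c$, so this family is $G$-invariant.

For a rank $2$ residue $R$ with $j$ in its type, let $\cV_R$ be the presheaf of an embedding of $R_j$ which induces these structures. It is unique up to isomorphism. For the other residues let $\cV_R$ be trivial. Lemma \ref{glue}(2) yields a $\{j\}$-presheaf $\cV$. By Lemma \ref{glue}(1), $\cV$ has trivial holonomy on each point, and $g\cV\cong\cV$ for all $g\in G$. Now apply Lemmas \ref{hompol} and \ref{separate}.
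\end{proof}

\subsection{The tensor decomposition}

Let $\eps$ be as in part (2) of Theorem \ref{main}, and put $\cV=\cV(\eps)$.

\begin{lemma}\label{local}
For every residue $R$ of rank $2$, the presheaf $\cV|_R$ is a tensor product of presheaves of embeddings of the geometries $R_j$ over $\FF$, where $j$ ranges over the nodes of $J$ in the type of $R$.
\end{lemma}
\begin{proof}
If the type of $R$ contains at most one node of $J$, the statement is immediate. If it consists of two non-adjacent nodes of $J$, apply Lemma \ref{grid}.

Suppose that it consists of two adjacent nodes $j,k$ of $J$. Then $\cV$ is polarized by hypothesis, and we show that $\cV|_R$ is polarized too. Given $d'\in R$, let $d$ be its projection to a residue opposite $R$. Let $x$ be the residue through $d$ whose type is opposite that of the points. For $c\in R$, the Weyl distance $\delta(d,c)$ lies in $w_0W_{\{j,k\}}$. The point containing $c$ is opposite $x$ if and only if $\delta(d,c)\in w_0W_{I\setminus J}$. This happens exactly when $\delta(d,c)=w_0$, that is, when $c$ is opposite $d'$ in $R$. So the linear form attached to $x$ serves as $f_{d'}$.

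If $R$ is a projective plane, apply Proposition \ref{flagplane}. Otherwise $R$ is a quadrangle, and we may assume that $j$ is joined to a third node $i$ by a simple bond. By the cases already treated, the planes of type $\{i,j\}$ are isomorphic to $\PG(2,\FF)$, and $\cV$ induces Moufang structures on all $j$-panels. The residue of type $\{i,j,k\}$ containing $R$ is a thick polar space of rank $3$ with Desarguesian planes. By Tits \cite[8.22]{Tits} it is embeddable, necessarily over $\FF$. Hence so is $R_j$, which is the residue of one of its points. Proposition \ref{flagquad} now applies.
\end{proof}

By Lemma \ref{local}, every $j\in J$ is $\FF$-linear. By Lemma \ref{single}, both $\cV$ and $\cV(\eps_j)$ induce Moufang structures on the $j$-panels. By Lemma \ref{hua}, we can choose $\sigma_j$ so that $\cV$ and $\cV(\eps_j^{\sigma_j})$ induce the same structure on one $j$-panel.

On each rank $2$ residue $R$ with $j$ in its type, both families of structures come from embeddings of $R_j$. So if they agree on one $j$-panel of $R$, they agree on all of them. By connectedness they agree on every $j$-panel of $\Delta$.

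Lemmas \ref{local} and \ref{single} now show that $\cV$ and $\bigotimes_j\cV(\eps_j^{\sigma_j})=\cV(\eps_\bs)$ are isomorphic on every residue of rank $2$. By Lemma \ref{glue}(1) they are isomorphic. So $\teps\cong\teps_\bs$, and part (2) is proved.

We turn to part (3). Apply part (2), with $J=\{j\}$, to the embedding of Proposition \ref{exist}. This shows that $\cV(\eps_j)$ is $G$-invariant up to isomorphism, and hence so is $\cV(\eps_\bs)$. Therefore $\teps_\bs$ is homogeneous, and it is polarized by Lemma \ref{hompol}.

Finally, twisting $\eps_\bs$ by $\rho$ replaces each $\sigma_j$ by $\sigma_j\rho$. Since $\Aut(\FF)$ acts freely on the structures of a $j$-panel, $\cV(\eps_\bs)\cong\cV(\eps_{\boldsymbol\tau})$ only if $\bs=\boldsymbol\tau$. This completes the proof of Theorem \ref{main}. \qed

\subsection{The corollaries}

If $\teps$ is homogeneous, it is polarized by Lemma \ref{hompol}. If it is polarized, it is homogeneous by parts (2) and (3) of Theorem \ref{main}. This proves Corollary \ref{cor1}.

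In Corollary \ref{cor2} the geometry contains grids, so $\FF$ is commutative by Lemma \ref{grid}. It is unique up to isomorphism by Lemmas \ref{single} and \ref{hua}. By Theorem \ref{main}, the relatively universal embeddings are parametrized by $\Aut(\FF)^J$ modulo the diagonal action of $\Aut(\FF)$. An absolutely universal embedding exists if and only if there is just one of them.

For $A_{n,\{1,n\}}(\KK)$, take as $\eps_1$ and $\eps_n$ the identity embeddings of $\PG(n,\KK)$ and of its dual. Up to isomorphism, the Segre products are then the embeddings \eqref{twisted}. Corollary \ref{cor3} follows from Corollary \ref{cor2}, Theorem \ref{planes}, the main theorem of \cite{CGP} and Proposition \ref{twistuniv} below.

\appendix

\section{The twisted embeddings of $A_{n,\{1,n\}}(\KK)$}\label{appA}

Put $E=\KK^{n+1}$, with basis $(e_i)$. For $\sigma\neq 1$, the image of $\eps_\sigma$ spans $E\otimes E^*$ \cite{Pas}.

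\begin{proposition}\label{twistuniv}
If $n\geq 2$ and $\sigma\neq 1$, then $\eps_\sigma$ is relatively universal.
\end{proposition}
\begin{proof}
A linear form on the universal cover is a function $f(x,\xi)$, defined for $\xi(x)=0$, which is $\sigma$-semilinear in $x$ and linear in $\xi$. We must show that $f(x,\xi)=\xi(Ax^\sigma)$ for some matrix $A$.

Write $f(x,\xi)=\xi(u(x))$, where $u(x)\in E$ is determined modulo $\langle x\rangle$. Then $u(cx)\equiv c^\sigma u(x)$ modulo $\langle x\rangle$, and $u(x+y)\equiv u(x)+u(y)$ modulo $\langle x,y\rangle$. After subtracting a term $Ax^\sigma$, we may assume that $u(e_i)\equiv 0$ for all $i$. Then $u(x)$ lies in the span of those $e_i$ which occur in $x$. In particular $u(e_i+te_j)\equiv\delta_{ij}(t)e_j$ for some functions $\delta_{ij}$ on $\KK^*$.

Let $i,j,k$ be distinct and $x=e_i+se_j+sre_k$, with $r,s\neq 0$. Splitting off $sre_k$, and then $se_j$, gives $u(x)\equiv\delta_{ij}(s)e_j+\delta_{ik}(sr)e_k$. Splitting off $e_i$ now gives
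\begin{equation}\label{delta}
\delta_{ik}(sr) ~=~ r\,\delta_{ij}(s)+s^\sigma\delta_{jk}(r).
\end{equation}
With $r=s=1$ we see that $\delta_{ij}(1)=a_j-a_i$ for suitable scalars $a_i$. The matrix $A=\mathrm{diag}(a_i)$ contributes $a_jt^\sigma-a_it$ to $\delta_{ij}(t)$. Subtracting it, we may assume that $\delta_{ij}(1)=0$ for all $i\neq j$.

Putting $r=1$ or $s=1$ in \eqref{delta} shows that all $\delta_{ij}$ are one function $\delta$. Interchanging $r$ and $s$ then gives $(r^\sigma-r)\delta(s)=(s^\sigma-s)\delta(r)$. As $\sigma\neq 1$, it follows that $\delta(t)=a(t^\sigma-t)$ for a constant $a$. Subtracting the scalar matrix $a$, we may assume that $\delta=0$.

So $u(x)\equiv 0$ when $x$ has at most two non-zero coordinates. If $x$ has more, induction on their number gives $u(x)\in\langle x,e_i\rangle$ for every $e_i$ occurring in $x$. Hence $u(x)\in\langle x\rangle$, and $f=0$.
\end{proof}

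\section{A quaternionic embedding}\label{appB}

Let $\HH=C\oplus C\mathbf{j}$ be a quaternion division algebra over $\KK$, where $C$ is a separable quadratic extension of $\KK$ and $\mathbf{j}^2=b\in\KK^*$. Let $E$ be a left $\HH$-space of dimension $3$, so that $\dim_CE=6$. All exterior powers below are taken over $C$. The semilinear operator $b^{-1}\bigwedge^3\mathbf{j}$ has square $b$, so it makes $\bigwedge^3E$ an $\HH$-space of dimension $10$.

Map a flag $p\subset L$ of $\PG(2,\HH)$ to the $1$-dimensional $\HH$-subspace $(\bigwedge^2p)\wedge L$. This map is injective. It sends the pencil of $p$ onto the projective line of $(\bigwedge^2p)\wedge E$, and the row of $L$ onto the projective line of $\bigwedge^3L$. The exterior product of the images of $(p,L)$ and $(q,M)$ is non-zero if and only if $p\not\subset M$ and $q\not\subset L$.

We thus obtain a polarized embedding of the flag geometry of $\PG(2,\HH)$ in $\PG(9,\HH)$. Hence Theorem \ref{planes} does not extend to division rings. In the same way, $(p,L)\mapsto(\bigwedge^{2k}p)\wedge L$ embeds $A_{n,\{k,k+1\}}(\HH)$ over $\HH$ for $1\leq k<n$.

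\end{document}
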